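\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}

\title[At most $2^d+\nu$ neighbourly simplices]{At most $2^d+\nu$ neighbourly simplices in $\R^d$,\\ and at most $20$ in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S_d$ be the maximum number of pairwise neighbourly $d$-simplices in $\R^d$. Grytczuk, Kisielewicz and Przes\l awski disproved the conjecture $S_d=2^d$ by constructing $9\cdot2^{d-3}$ such simplices for $d\ge4$. We prove a corrected form of the conjecture. Call $s$ simplices crowded if they have fewer than $s+d$ facet hyperplanes altogether. If deleting $\nu$ members of a neighbourly family destroys all its crowded subfamilies, then the family has at most $2^d+\nu$ members. This is sharp for all $d\ge4$ and $0\le\nu\le2^{d-3}$. We deduce $S_4\le20$, which narrows the known range $18\le S_4\le24$. We also show that every family with $(1+\varepsilon)2^d$ members contains many crowded subfamilies whose size is bounded in terms of $\varepsilon$ alone.
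\end{abstract}
\maketitle

\section{Introduction}
A family of $d$-simplices in $\R^d$ is \emph{neighbourly} if any two members meet in a set of dimension $d-1$. We write $S_d$ for the maximum size of such a family.

Bagemihl's conjecture $S_3=8$~\cite{Bag} was proved by Zaks~\cite{Z91}, following work of Baston~\cite{Bas}. In general $2^d\le S_d\le2^{d+1}$, by theorems of Zaks~\cite{Z81} and Perles~\cite{Per}; see~\cite{KP,K24} for refinements. The lower bound was long expected to be exact. Recently Grytczuk, Kisielewicz and Przes\l awski~\cite{GKP} showed that
\[
 \tfrac98\,2^d\le S_d<\tfrac{35}{23}\,2^d\quad(d\ge4),\qquad 18\le S_4\le24 .
\]
They also proved the bound $2^d$ under a restriction on rainbow triples.

\subsection*{A sharp form of the conjecture}
A set of $s\ge1$ simplices in $\R^d$ is \emph{crowded} if its members have fewer than $s+d$ distinct facet hyperplanes. The \emph{defect} $\nu(\cF)$ is the least number of members of $\cF$ whose deletion leaves no crowded subfamily.

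\begin{introthm}\label{A}
Every neighbourly family $\cF$ of $d$-simplices in $\R^d$ satisfies
\[
 |\cF|\le2^d+\nu(\cF).
\]
For every $d\ge4$ and every integer $0\le\nu\le2^{d-3}$, equality holds for some family of defect $\nu$.
\end{introthm}

The extremal examples come from the construction in~\cite{GKP}. The inequality needs only that any two members be separated by a common facet hyperplane. Perles represents the simplices by disjoint subcubes of a discrete cube. We show that, in the absence of crowded subfamilies, these subcubes fill at most half of the cube.

\subsection*{Dimension four}
As in~\cite{GKP}, a family is \emph{based} if its members have facets in one hyperplane and lie on the same side of it.

\begin{introthm}\label{B}
We have $S_4\le20$. A based neighbourly family in $\R^4$ has at most $10$ members.
\end{introthm}

The corresponding upper bounds in~\cite{GKP} are $24$ and $12$, and the lower bounds are $18$ and $9$. No computer calculation is used.

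\subsection*{Small crowded subfamilies}
The construction in~\cite{GKP} repeats one configuration of nine simplices many times. Our last result shows that a supply of small crowded configurations is unavoidable.

\begin{introthm}\label{C}
There is an absolute constant $C$ such that, for $g\ge2$, a neighbourly family in $\R^d$ with no crowded subfamily of size at most $g$ has at most $(1+Cg^{-1}\log g)\,2^d$ members. Hence, if $Cg^{-1}\log g\le\varepsilon/2$, every neighbourly family with at least $(1+\varepsilon)2^d$ members contains at least $\varepsilon2^d/(2g)$ disjoint crowded subfamilies of size at most $g$.
\end{introthm}

We expect that $S_d=9\cdot2^{d-3}$ for $d\ge4$. We have not proved this, and for $d\ge5$ we obtain no new upper bound depending on $d$ alone.

\subsection*{Organisation}
Section~\ref{codes} translates the problem into the language of codes. Section~\ref{exposed} proves the key lemma on subspaces of $\F_2^n$. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{parity}, \ref{four} and~\ref{small}, respectively. Section~\ref{open} lists open problems.

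\section{Codes}\label{codes}
\subsection{Words and conflicts}
We use the coding of~\cite{Bas,Per,K24,GKP} in the following notation. Each \emph{column} has two opposite \emph{literals} $a,\bar a$. A \emph{word} is a set of literals from different columns, written as a product. Its \emph{support} is the set of these columns. Two words \emph{conflict} in a column if they have opposite literals there. A \emph{$k$-code} is a set of words with $k$ literals each, any two of which conflict exactly once. Unlike~\cite{GKP}, we do not include distinctness of supports in the definition.

Given a neighbourly family in $\R^d$, take the facet hyperplanes as columns and their half-spaces as literals. Each simplex gives the word of its $d+1$ defining half-spaces, and these words form a $(d+1)$-code~\cite[Sect.~2]{GKP}.

For a set $S$ of words, let $N(S)$ be the union of their supports. The words containing a given literal form a \emph{side} of its column. A column of $N(S)$ is \emph{mixed} if both sides are nonempty, and \emph{pure} otherwise. If both sides are single words, these words form a \emph{private pair}. In any code,
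\begin{equation}\label{sep}
 \text{a column mixed among the words containing $a$ meets no word containing $\bar a$},
\end{equation}
since otherwise two words would conflict twice (see~\cite[Lemma~1]{K24}).

\subsection{Crowded sets and blocks}
For a nonempty set $S$ of words with $k$ literals put
\[
 \delta(S)=|S|+k-1-|N(S)| .
\]
We call $S$ \emph{crowded} if $\delta(S)>0$ and \emph{tight} if $\delta(S)=0$. A set is \emph{sparse} if it has no crowded subset; such set systems are called thin in~\cite{HMS}. The defect $\nu(W)$ is the least number of deletions making $W$ sparse. Deleting a word lowers $\delta$ by at most one, and does not lower it if the word has a column of its own. So no word of a minimal crowded set has a column of its own.

\begin{lemma}\label{blocks}
Every $k$-code $W$ has disjoint crowded subsets $S_1,\dots,S_q$ ($q\ge0$), any two sharing at most $k-2$ columns, with $\sum_j\delta(S_j)\ge\nu(W)$.
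\end{lemma}

We call these sets \emph{blocks}.

\begin{proof}
Let $I$ be a maximal sparse subset. Two tight subsets of $I$ have a tight union if they intersect or share $k-1$ columns. So the maximal ones are disjoint and share at most $k-2$ columns. If $w\notin I$, then $T\cup\{w\}$ is crowded for some $T\subseteq I$. This forces $T$ to be tight and $N(T)$ to contain the support of $w$. Attach $w$ to the maximal tight set containing $T$. Each attachment raises $\delta$ by one and adds no column. The sets that receive a word are the blocks.
\end{proof}

\subsection{Traces}
Let $S$ be a nonempty subset of a $k$-code $W$. Its \emph{core} consists of the literals common to all its words. The other columns of $N(S)$ form its \emph{frame}. Put
\[
 e(S)=|\text{frame}|-|S|+1=k-|\text{core}|-\delta(S).
\]
If $z\in W\setminus S$ does not conflict with the core, its literals in the frame form its \emph{trace} on $S$. A trace conflicts exactly once with each word of $S$.

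Part (i) below is the Graham--Pollak theorem~\cite{GP}. Part (ii) is a variant of the rank inequality of~\cite[Sect.~6]{GKP}.

\begin{lemma}\label{trace}
\begin{enumerate}[(i)]
\item Any $s$ words that pairwise conflict exactly once have at least $s-1$ mixed columns. In particular at most $e(S)$ frame columns of $S$ are pure.
\item Given disjoint private pairs among these words, form for each pair the difference of the literal incidence vectors of its words, omitting their conflict column and all pure columns. If the differences have rank $\rho$, there are at least $s-1+\rho$ mixed columns.
\item If $e(S)=0,1,2$, there are at most $0,1,3$ distinct traces on $S$, respectively. If $e(S)=2$ and there are three traces, exactly one pair of them conflicts.
\end{enumerate}
\end{lemma}

\begin{proof}
On $h$ columns, identify words with their incidence vectors in $\R^{2h}$. The number of conflicts extends to a bilinear form of signature $(h,h)$, so a negative semidefinite subspace has dimension at most $h$. If $\sum c_w=0$, then $\sum c_ww$ has square $-\sum c_w^2$. These vectors form a negative definite space $U$ of dimension $s-1$. Using the mixed columns gives (i). The differences in (ii) are orthogonal to all words, to each other and to themselves, which gives (ii).

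For (iii) use the frame. Let $m$ be the mean of the $s$ words of $S$, and put $g'=g-m$ for a trace $g$. Then $g'\perp U$, the product of $g'$ with any word of $S$ is $1/s$, and $\langle g_1',g_2'\rangle=\langle g_1,g_2\rangle-1-1/s$. Up to three distinct $0/1$ vectors are affinely independent, so up to three distinct traces give linearly independent vectors $g_i'$. The square of $\sum c_ig_i'$ is
\[
 2\sum_{i<j}\langle g_i,g_j\rangle c_ic_j-(1+1/s)\Bigl(\sum_i c_i\Bigr)^2 .
\]
This is never positive for one or two traces, nor for three traces with $0$, $2$ or $3$ conflicts. It remains to exclude four traces when $e(S)=2$. Every triple would contain exactly one conflict, so the conflicting pairs would be $g_1g_2$ and $g_3g_4$, say. Then $g_1-g_2$, $g_3-g_4$ and $g_1'+g_2'$ are three orthogonal negative vectors in $U^\perp$, a contradiction.
\end{proof}

\subsection{From simplices to admissible codes}
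Let $\Pi$ be the $4$-code consisting of
\[
 x=\bar r\,p_1p_2p_3,\qquad y=r\,\bar a_1\bar a_2\bar a_3,\qquad w_i=r\,a_i\bar a_{i+1}p_i\quad(i\in\mathbb Z/3).
\]
Its only partitions into sides from different columns are the three partitions $\{y,w_{i-1}\}$, $\{x,w_i\}$, $\{w_{i+1}\}$. Thus a word conflicting exactly once with each word of $\Pi$ has at least three literals, and only three such words have exactly three.

\begin{definition}
A code is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item no set of at most four words is crowded;
\item in a crowded set of five words, each word has at least four literals outside the core, and if it has exactly four, deleting the core leaves a copy of $\Pi$;
\item every set of six words has $\delta\le1$.
\end{enumerate}
\end{definition}

By (A1), supports are distinct. Admissibility survives passing to subsets, deleting core literals, and adding a word with a column of its own.

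\begin{lemma}\label{adm}
The code of a neighbourly family in $\R^d$ is admissible.
\end{lemma}

\begin{proof}
Let $f_i=0$ be affine equations of the facet hyperplanes. The barycentric coordinates of the simplex with word $w$ give an identity $\sum_i\alpha_{wi}f_i=1$, in which the signs of the nonzero $\alpha_{wi}$ are the literals of $w$. The coefficient vectors on $N(S)$ that give constant functions form a space of dimension $|N(S)|-d$. So a crowded set has a nontrivial relation $\sum\mu_w\alpha_w=0$, and then $\sum\mu_w=0$.

Keep only the $s$ words with $\mu_w\ne0$, and divide them into two nonempty classes by sign. Call a conflict \emph{inner} if it is within a class. The terms $\mu_w\alpha_{wi}$ cancel in each column. Hence every pure column meets both classes, and every mixed column carries an inner conflict.

Suppose that one class is $\{o\}$. Each mixed column of $o$ has another word on the side of $o$. There are at least three such columns: one is clearly impossible, and with two, the two accompanying words would conflict twice. So $s\ge4$. If $s=4$, all inner conflicts are used, and $o$ meets every column. Then all supports are equal, whereas three words with equal supports have an even total number of conflicts. Two classes of size two give only two inner conflicts, contrary to Lemma~\ref{trace}(i). This proves (A1).

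Let $s=5$. By (A1) each word misses at least three columns. If a class is $\{o\}$, the columns missed by $o$ use at least three of the six inner conflicts. So $o$ has exactly three mixed columns, each with one inner conflict, and conflicts with only three words. Hence the classes are $\{x,y\}$ and $\{w_1,w_2,w_3\}$. There are exactly four mixed columns, each with one inner conflict. In the column separating $x$ from $y$, any $w_i$ that occur lie on one side, say that of $y$. To conflict with the $w_i$, the word $y$ must meet the other three mixed columns. If it has no further literal outside the core, the three pure frame columns all contain $x$ and some $w_i$. This forces $\Pi$ and proves (A2).

Finally let six words have $\delta\ge2$ and $h\ge5$ mixed columns. Any five of them are crowded and so have four mixed columns. Thus each word is alone on its side in $h-4$ mixed columns. There is no private pair, since the other four words would be crowded. Hence $6(h-4)\le h$, which is false.
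\end{proof}

\section{Exposed vectors}\label{exposed}
Let $(V_w)_{w\in W}$ be a nonempty family of $(d+1)$-dimensional subspaces of a finite vector space $X$ over $\F_2$. Put $V_S=\sum_{w\in S}V_w$. Throughout this section the family is \emph{sparse}, meaning that
\[
 \dim V_S\ge|S|+d\qquad(\emptyset\ne S\subseteq W).
\]
A nonempty set $S$ is \emph{tight} if equality holds. Singletons are tight. If two tight sets $S,T$ intersect, the dimension formula shows that $S\cup T$ and $S\cap T$ are tight and that $V_S\cap V_T=V_{S\cap T}$.

\begin{definition}
A vector $P$ is \emph{exposed in} $S\subseteq W$ if there is $u\in S$ such that $P\in V_u$ and $P\notin V_T$ for every tight $T\subseteq S\setminus\{u\}$.
\end{definition}

\begin{proposition}\label{key}
Some nonzero vector is exposed in $W$.
\end{proposition}

Over an infinite field a generic vector of any $V_u$ would do. Over $\F_2$ a given $V_u$ may be covered by the other subspaces. We count dimensions after a nonlinear embedding into a space over the algebraic closure $K$ of $\F_2$. Put $q=2^d$.

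\begin{lemma}\label{embed}
There is a map $\iota$ from $X$ to a $K$-vector space such that the spans $E_S$ of $\iota(\bigcup_{w\in S}V_w)$ satisfy $\dim E_S\ge(|S|+1)q$ for all nonempty $S$. If $S$ is tight, then equality holds and $\iota(V_S)\subseteq E_S$.
\end{lemma}

\begin{proof}
Write $KY=K\otimes Y$. Rado's theorem~\cite{Rado} says that finitely many subspaces have linearly independent representatives if any $j$ of them span at least $j$ dimensions. For each $z$ it applies to the spaces $KV_w$, $w\ne z$, modulo $KV_z$. Hence generic vectors $p_w\in KV_w$ are independent, and their span $L$ satisfies $L\cap KV_z=Kp_z$ for all $z$. Generic linear forms $\ell_1,\dots,\ell_d$ vanishing on $L$ are therefore independent on every $KV_z$. Choose also forms $\varphi_w$ with $\varphi_w(p_w)=1$ and $\varphi_w(p_v)=0$ for $v\ne w$.

Put $m_I=\prod_{i\in I}\ell_i$ for $I\subseteq\{1,\dots,d\}$. Let $\mathcal P$ be the space of functions $X\to K$ spanned by all $m_I$ and all $m_I\varphi$ with $\varphi$ linear. Let $\iota(P)\in\mathcal P^*$ be evaluation at $P$. The span of $\iota(A)$ has dimension $\dim\mathcal P|_A$.

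The square of a linear form is additive, so it agrees on $X$ with a linear form. Consequently, for a subspace $Y$ and any basis of linear forms on $KY$, polynomials reduce on $Y$ to squarefree ones without increase of degree. As all functions on $Y$ are polynomial, the $|Y|$ squarefree monomials form a basis of them.

We claim that the $(|S|+1)q$ functions $m_I$ and $m_I\varphi_w$ ($w\in S$) are independent on $\bigcup_{w\in S}V_w$. The $m_I$ alone are independent on any $V_w$. In a supposed relation, take a term $m_I\varphi_w$ with $|I|$ largest, and restrict to $V_w$. There $\ell_1,\dots,\ell_d,\varphi_w$ is a basis, and the other $\varphi_v$ are combinations of the $\ell_i$. A product $m_J\ell_i$ either equals $m_{J\cup\{i\}}$ or reduces to degree at most $|J|$. So nothing cancels $m_I\varphi_w$, and the claim follows.

If $S$ is tight, the $\ell_i$ and the $\varphi_w$ ($w\in S$) form a basis of linear forms on $KV_S$. For $i\in I$ we have $m_I\ell_i=m_{I\setminus\{i\}}\ell_i^2$. Induction on $|I|$ now shows that our $(|S|+1)q$ functions span $\mathcal P|_{V_S}$.
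\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $G_S\subseteq E_S$ be spanned by the images of the vectors exposed in $S$. We prove the following for all nonempty $S$, by induction on $|S|$:
\begin{enumerate}[(a)]
\item $\dim G_S\ge2(\dim E_S-q|S|)$, and hence $\dim G_S\ge2q$;
\item if $S$ and $T\subsetneq S$ are tight, then $\dim(G_S+E_T)/E_T\ge q$.
\end{enumerate}
By (a) there are at least two exposed vectors, which suffices. For a singleton, $G_S=E_S$.

Let $|S|\ge2$, and let $S_1,\dots,S_m$ be the maximal proper tight subsets of $S$. They cover $S$, and it is enough to prove (b) when $T$ is one of them. We use the following consequence of $V_{S_j}\cap V_T=V_{S_j\cap T}$:
\begin{quote}
$(*)$ a vector exposed in $S_j$ but not in $S$ lies in $V_T$ for some tight $T\subseteq S\setminus S_j$.
\end{quote}

\emph{Case 1: the $S_j$ are pairwise disjoint.} For each $j$ choose a set $B_j$ of $2q$ vectors exposed in $S_j$ with independent images. Let $x_j$ of them be exposed in $S$, and let $G\subseteq G_S$ be spanned by the images of these $\sum x_j$ vectors. By $(*)$, every other vector of $B_j$ lies in some $V_{S_l}$ with $l\ne j$.

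Let $r_j$ count the vectors of $B_j$ that are exposed in $S$ or lie in some $V_{S_l}$ with $l<j$. Adding the spaces $E_{S_j}$ one at a time gives
\[
 \dim E_S/G\le\sum_j\bigl((|S_j|+1)q-r_j\bigr).
\]
The reverse order gives the same inequality with numbers $r_j'$, where $r_j+r_j'\ge2q+x_j$. Averaging,
\[
 \dim E_S-\dim G\le q|S|-\tfrac12\sum_jx_j\le q|S|-\tfrac12\dim G .
\]
This proves (a).

For (b) let $T=S_1$ and $R=S\setminus T$. A vector exposed in $R$ is exposed in $S$ or lies in $V_T$, so $G_R\subseteq G_S+E_T$. As $S$ and $T$ are tight, $E_R\cap E_T$ has dimension $y=\dim E_R-q|R|\ge q$. By induction $\dim G_R\ge2y$. So $G_R$ has dimension at least $y$ modulo $E_T$.

\emph{Case 2: two of the $S_j$ intersect.} Any two that intersect have union $S$, by maximality. So $S$ is tight, and every $T=S_i$ meets some $R=S_j$ with $j\ne i$. Lemma~\ref{embed} and the dimension formula give
\[
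 E_S/E_{R\cap T}=E_R/E_{R\cap T}\oplus E_T/E_{R\cap T}.
\]
By $(*)$, a vector exposed in $R$ is exposed in $S$ or lies in $V_R\cap V_T=V_{R\cap T}$. The same holds for $T$. Apply (b) to $R\cap T$ inside $R$ and inside $T$. The image of $G_S$ then contains a $q$-dimensional subspace of each summand. This proves (a) and (b).
\end{proof}

\section{Parity and the proof of Theorem~\ref{A}}\label{parity}
Let $\Omega$ be a finite vector space over $\F_2$ with dual $X$, and let $k=d+1$. For $f:\Omega\to\R$ and $P\in X$ put
\[
 \widetilde f(P)=\frac{2^k}{|\Omega|}\sum_{x\in\Omega}f(x)(-1)^{P(x)} .
\]
Integrality of Fourier coefficients and their behaviour under restriction are standard tools; see~\cite[Ch.~3]{OD}.

\begin{lemma}\label{odd}
Let $(V_w)_{w\in W}$ be a sparse family of $k$-dimensional subspaces of $X$, and let $f\ge0$. Suppose that each $\widetilde f(P)$ is an integer with the parity of $|\{w:P\in V_w\}|$. Then $\widetilde f(0)\ge|W|$.
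\end{lemma}

\begin{proof}
We use induction on $|W|$, the empty case being clear. Take a nonzero exposed vector $P\in V_u$. It lies in no other $V_w$, so $\widetilde f(P)$ is odd. The images in $X/\langle P\rangle$ of the $V_w$, $w\ne u$, are $k$-dimensional and form a sparse family. Indeed, tight sets lose no dimension, and other sets lose at most one.

Choose $x_0$ with $(-1)^{P(x_0)}\widetilde f(P)\le-1$, and define $f_1(y)=f(x_0+y)$ on $\ker P$. Then
\[
 \widetilde{f_1}(Q+\langle P\rangle)=(-1)^{Q(x_0)}\bigl(\widetilde f(Q)+(-1)^{P(x_0)}\widetilde f(Q+P)\bigr).
\]
The space $V_u$ contains both or neither of $Q,Q+P$. Every other $V_w$ contains at most one of them. So $f_1$ satisfies the hypothesis for the smaller family, and $|W|-1\le\widetilde{f_1}(0)\le\widetilde f(0)-1$.
\end{proof}

\begin{theorem}\label{half}
Let $W$ be a set of words with $k$ literals and $U$ a set of shorter words. If any two words of $W\cup U$ conflict at least once, then
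\begin{equation}\label{main}
 |W|+\sum_{u\in U}2^{k-1-|u|}\le2^{k-1}+\nu(W).
\end{equation}
\end{theorem}

\begin{proof}
After deleting $\nu(W)$ words we may assume that $W$ is sparse. Give $\Omega$ one coordinate for each column. The words define disjoint subcubes of $\Omega$; let $f$ be the indicator of the complement of their union. Let $V_w\subseteq X$ be spanned by the coordinates in the support of $w$. The subcube of $w$ contributes $\pm2^{k-|w|}$ to $\widetilde f(P)$ if $P\in V_w$, and nothing otherwise. Thus Lemma~\ref{odd} applies and gives $2^k-|W|-\sum_u2^{k-|u|}\ge|W|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The inequality is~\eqref{main} with $U=\emptyset$.

For sharpness consider the nine based simplices $P_i$ of~\cite[Sect.~3]{GKP}. Each member of the list $P_1,P_2,P_7,P_9,P_8,P_4,P_3,P_5$ has a facet hyperplane used by no later member: in the numbering of that paper, these are $8,5,9,6,1,10,4,2$. The family of $9\cdot2^{d-3}$ simplices is built by taking pyramids and by placing two affine copies of a based family on opposite sides of the base hyperplane~\cite[Sect.~4]{GKP}. At each doubling, translate one copy by a small generic vector parallel to the base. This preserves the contacts and the piercing line, and ensures that the copies share only the base hyperplane. Their lists can then be concatenated. We end with a list of $2^d$ members having the same property, which is therefore sparse. Adding any $\nu$ of the other members gives $2^d+\nu$ simplices. Their defect is at most $\nu$, and by the inequality it is exactly $\nu$.
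\end{proof}

\section{Upper bounds in dimension four}\label{four}
By (A1), (A2) and~\eqref{main}, an admissible $j$-code with $j\le3$ cannot contain $2^{j-1}+1$ words. So in an admissible $k$-code,
\begin{equation}\label{share}
 \text{$k-1$, $k-2$, $k-3$ literals are common to at most $1$, $2$, $4$ words, respectively.}
\end{equation}
If a shorter word conflicts exactly once with every word of a code, we may complete it in new columns and add it to the code. This \emph{padding} preserves admissibility.

For a word $v$ and one of its columns $i$, let $c_i(v)$ be the size of the opposite side. Then $\sum_ic_i(v)=|W|-1$. Following~\cite[Sect.~6]{GKP}, we count mixed columns by letting $v$ pay $1/(2c_i(v))$ to column $i$. Each mixed column receives at least $1$.

\subsection{Split codes}
A $4$-code is \emph{split} by literals $a,b$ from different columns if each word contains exactly one of them. An admissible split code has at most eight words. Any five of its words are sparse, because $\Pi$ is not split.

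\begin{lemma}\label{split}
Let $S$ be an admissible $4$-code split by $a,b$.
\begin{enumerate}[(i)]
\item If neither $\bar a$ nor $\bar b$ occurs, then $|S|\le6$.
\item In all cases $\delta(S)\le1$ and $\nu(S)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take seven words and delete $a,b$. The subcubes of the resulting $3$-code miss a set $H$ of measure $1/8$. Call two words with equal supports \emph{twins}. Twins form a private pair, and no three supports coincide. For a word without a twin, the sum of its three coordinates has an odd coefficient in $\widetilde{1_H}$ (with $k=3$). Since $\widetilde{1_H}(0)=1$, this sum is constant on $H$. Such sums span at most three dimensions and have odd weight, so there are at most four of them. Hence there are two twin pairs.

By (A1), the common parts of two twin pairs have different supports. Write them as $pq$ and $\bar pt$. Each of the other three words contains $p\bar q$, $\bar p\bar t$ or $\bar q\bar t$. Its third literal lies in a new column, as otherwise five words of $S$ would use only seven columns. Two words of the same type would be twins. For the first two types this repeats a support. For the last type the remaining word could not conflict with them. So all three types occur, and their conflicts force a common new column. These three words and one twin pair use only seven columns in $S$, a contradiction.

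(ii) Two blocks would need ten words, so it suffices to show $\delta\le1$ for all admissible split codes. Suppose $\delta(S)\ge2$; then $|S|\in\{7,8\}$. The literals $\bar a,\bar b$ cannot both occur, so assume that $\bar b$ does not. Let $A$ and $B$ be the sides of $a$ and $\bar a$, and let $Z$ be the rest. By (i) and~\eqref{share}, $|S|-6\le|B|\le2$, $|A|\le4$ and $|B|+|Z|\le4$. If $|S|=7$, then there are eight columns and each meets at least three words, by (A3) and sparseness of five words.

Suppose $|A|=4$ and $|B|=2$. A word of $Z$ needs all three literals other than $b$ to conflict with $A$, by padding and~\eqref{share}. So by~\eqref{sep} the two words of $B$ form a private pair, and $|S|=8$. Each word of $B$ has just one literal left to conflict with $Z$, and these literals differ. The two words of $Z$ then share three literals, contrary to~\eqref{share}.

Otherwise $|S|=7$. The six columns other than those of $a,b$ contain $21-|B|$ literals. Each meets $j\in\{3,4,5\}$ words and carries at most $2(j-2)$ conflicts. The total number of conflicts is at most $18+(|A|-2)|B|\le20$, which is less than $\binom72$.
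\end{proof}

\subsection{Codes with four literals}
\begin{proposition}\label{ten}
An admissible $4$-code has at most ten words.
\end{proposition}

\begin{proof}
Suppose that it has eleven. No word $v$ has two entries $c_i(v)=1$. Otherwise delete the two opposite words and the two literals of $v$. The other eight words are split, and~\eqref{main} gives $8+2\le8+1$. So the entries of a word are
\[
 (2,2,2,4),\ (2,2,3,3),\ (1,2,3,4),\ (1,3,3,3),\ (0,2,4,4)\ \text{or}\ (0,3,3,4).
\]

Call a column with sides of sizes $1$ and $2$ a \emph{fork}, with a \emph{centre} and two \emph{leaves}. Any two forks share a word. Otherwise delete both centres and shorten the four leaves. By~\eqref{main} the other five words are crowded, so they form $\Pi$. But four words of three literals cannot each conflict once with all words of $\Pi$. No word is a leaf twice, so $m'$ forks with distinct centres satisfy $\binom{m'}2\le m'$, that is, $m'\le3$.

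Let $h$ be the number of mixed columns. First suppose that there is no private pair. Change the payment for an entry $1$ to $1/3$. Each word pays at most $7/8$. A fork receives $11/12$, and every other mixed column at least $1$. Let there be $m$ forks with $m'$ different centres. Merging forks with a common centre and using Lemma~\ref{trace}(i), we get
\[
 10+m-m'\le h\le\tfrac{77}8+\tfrac m{12}.
\]
This is impossible, as $m'\le\min\{m,3\}$.

Now suppose that there are private pairs. They are disjoint, and their words have no pure columns. So $\rho\ge1$ in Lemma~\ref{trace}(ii). For an entry $1$, pay $1/2$ in the column of a private pair and $3/8$ elsewhere. Every mixed column receives at least $1$. Words in private pairs pay at most $25/24$, and the others at most $11/12$. From $h\ge10+\rho$ we obtain $\rho=1$ and at least four private pairs. Their differences agree up to sign. Four words cannot share two literals, so these pairs have the form $\{C_ix_ia,\ C_i\bar x_ib\}$ with fixed $a,b$. This contradicts Lemma~\ref{split}(i).
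\end{proof}

\subsection{Codes with five literals}
From now on $W$ is an admissible $5$-code with $21$ words. By Proposition~\ref{ten} every side has at most ten words, so every column is missed by some word. A crowded subset has at most one core literal. If it has one, we call it split when it is split after deleting the core. In that case it has $\delta=1$ and at least six words. If it has a core and is not split, every trace on it has at least three literals.

\begin{lemma}\label{cored}
A crowded set $S\subseteq W$ with a core literal $r$ has $\delta(S)\le2$.
\end{lemma}

\begin{proof}
Otherwise $e(S)\le1$. All words outside $S$ that do not contain $\bar r$ then have the same trace $g$, and $|g|\ge3$. If $|g|=3$, there are at most two of them, and $|S|\le9$ by padding. If $|g|\ge4$, there is at most one. Either way, ten words contain $\bar r$. Take a word $z$ missing the column of $r$. At least two of its literals lie in mixed columns of $S$. By~\eqref{sep}, it conflicts with those ten words using at most three literals. Padding contradicts Proposition~\ref{ten}.
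\end{proof}

\begin{lemma}\label{pair}
Let $S,S'\subseteq W$ be disjoint crowded sets sharing at most three columns. Up to exchanging them, one of the following holds:
\begin{enumerate}[(i)]
\item they have opposite core literals;
\item they have different core literals and both are split;
\item $S$ has a core and is split, $S'$ has no core, and $\delta(S')\le3$; if $\delta(S')=3$, then $|S'|\ge13$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation. Let $S=S^+\cup S^-$ with both parts nonempty. Suppose that $S^+$ has two common literals, one of them $a$, and that $S^-$ has common literals $\bar a,c$, where the column of $c$ misses $S^+$. By sparseness of $S^+$, \eqref{sep} and Lemma~\ref{trace}(i),
\begin{equation}\label{count}
 |N(S)|\ge(|S^+|+4)+1+(|S^-|-1),
\end{equation}
so $S$ is not crowded.

Call a literal \emph{active} if it occurs in $S$ and its opposite occurs in $S'$. Suppose that both $a$ and $\bar a$ are active. Then $S$ has words containing $ab$ and $\bar ac$, and $S'$ has words containing $a\bar b$ and $\bar a\bar c$, for some $b,c$. By~\eqref{sep}, the column of $b$ misses the side of $\bar a$, and that of $c$ misses the side of $a$. So $a,b,c$ occupy the three shared columns. Every word of $S$ contains $ab$, $\bar ac$ or $bc$, and every word of $S'$ contains $a\bar b$, $\bar a\bar c$ or $\bar b\bar c$. The two last types cannot both occur, so~\eqref{count} applies to $S$ or $S'$, a contradiction.

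Hence there are at most three active literals. Assign to a word of $S$ its active literals, and to a word of $S'$ the active literals opposite to its own. Sets from the two families meet in exactly one element. If all sets had at least two elements, one family would use a single two-element set, giving two core literals. So, say, a word of $S'$ has the set $\{r\}$, and $r$ is the core of $S$. If (i) fails, some word of $S'$ has a set $\{a,b\}$ avoiding $r$. The sets of $S$ are then exactly $\{r,a\},\{r,b\}$, and those of $S'$ are exactly $\{r\},\{a,b\}$. Thus $S$ is split. If $S'$ has a core, it is split by $\bar r,\bar a$, and (ii) holds.

Let $S'$ have no core. Both $ra$ and $rb$ are traces on $S'$. Indeed, if every word of $S$ containing $b$ also contained $\bar a$, then~\eqref{count} would apply; similarly with $a,b$ exchanged. So $e(S')\ge2$ and $\delta(S')\le3$. Assume equality. By Lemma~\ref{split}(i) at most six words have these two traces, and there is at most one further trace $g$. If there is none, or if $|g|\ge3$, then $|W\setminus S'|\le8$, as required.

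Otherwise $|g|=2$ and $|W\setminus S'|\le10$. By Lemma~\ref{trace}(iii) we may write $g=\bar aq$. The words of $S'$ containing $\bar a\bar b$ also contain $\bar q$; in particular $q\ne r$. Those containing $\bar r$ also contain $a$ or $\bar q$. By~\eqref{share}, $|S'|\le2+8$ if $q\ne b$, and $|S'|\le4+4$ if $q=b$. Both contradict $|W|=21$.
\end{proof}

\begin{lemma}\label{several}
Suppose that a subset of $W$ has blocks $S_1,\dots,S_q$ with $q\ge2$ and $\sum\delta(S_j)\ge4$. Then the sum equals $4$. Moreover, either the blocks contain at least $19$ words, or $q=2$, the cores are opposite, and $\delta(S_1)=\delta(S_2)=2$.
\end{lemma}

\begin{proof}
Suppose that $S_1$ has no core. By Lemma~\ref{pair} the other blocks are split, so $q\le3$. If $\delta(S_1)=3$, then $|S_1|\ge13$ and $q=2$. Otherwise $q=3$, $\delta(S_1)=2$ and $|S_1|\ge7$. In both cases the sum is $4$ and there are at least $19$ words.

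Suppose that all blocks have cores, so that $\delta(S_j)\le2$. If all values are $1$, then $q=4$ and there are at least $20$ words. If $\delta(S_1)=2$, then $S_1$ is not split, so all other blocks have the opposite core. By Lemma~\ref{pair} no two blocks have the same core. Hence $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The bound for based families follows from Lemma~\ref{adm} and Proposition~\ref{ten}. It remains to show that $W$ does not exist.

By~\eqref{main}, $\nu(W)\ge5$. By Lemma~\ref{several} there is a single block. It has $\delta\ge5$, hence no core and $e=0$, so it equals $W$ by Lemma~\ref{trace}(iii). Thus $W$ has $20$ columns, all mixed. By Lemma~\ref{trace}(ii) it has no private pair, so each column meets at least three words.

If all sides had at least two words, a word would pay at most $\frac12(\frac12+\frac12+\frac12+\frac14+\frac1{10})=\frac{37}{40}$. But $21\cdot\frac{37}{40}<20$. So some column $\kappa$ has a side consisting of one word. Delete that word and remove $\kappa$ from the opposite side; this is the inflation operation of~\cite{K24}. By~\eqref{main}, the set $W_0$ of words missing $\kappa$ has $\nu(W_0)\ge4$. Also $|W_0|\le18$. Let $T$ consist of the words of $W$ outside the blocks of $W_0$.

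\emph{One block $S$.} By Lemma~\ref{cored} it has no core, and $e(S)\le1$. The words of $T$, of which there are at least three, have a common trace. By~\eqref{share} this trace has exactly two literals and $|T|\le4$. So $T$ is sparse and uses at least $|T|+2$ columns outside $N(S)$. Then $|N(W)|\ge|S|-1+|T|+2=22$, a contradiction.

\emph{Two blocks $S,S'$.} By Lemma~\ref{several} their cores are $r,\bar r$, and both have $\delta=e=2$. Let them share $j\le3$ columns. Call the columns of $N(S\cup S')$ \emph{old}. The number of other columns is $o=|T|-5+j$, and $\kappa$ is one of them. Traces on $S$ and $S'$ have at least three literals. So a word of $T$ has at least four old columns if it meets the column of $r$, and at least $7-j$ if it misses it. Some word $z$ misses it, whence $j\ge2$. Each word of $T$ thus has at most one column that is not old, and $3o\le|T|$. It follows that $o=1$ and $|T|=6-j$.

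Let $j=2$. A word missing the column of $r$ also misses $\kappa$, so $z$ is the only such word, and its trace on $S$ has three literals. The ten words containing $r$ use only $N(S)$ and $\kappa$. Padding this trace contradicts Proposition~\ref{ten}.

Let $j=3$. By~\eqref{sep} the two shared frame columns are pure in $S\cup S'$, so $S$ has $|S|-1$ mixed columns. A word of $T$ containing $r$ could not conflict with $S$ in a shared column, as it would then conflict twice with a word of $S'$. This is impossible by Lemma~\ref{trace}(i). The same applies to $\bar r$. Hence all three words of $T$ meet $\kappa$ and miss the column of $r$, and all their traces have three literals. The two words on the same side of $\kappa$ conflict in a frame, say that of $S$. Padding gives $|S|\le8$ and $|S'|\le9$. Thus $|W|\le20$, the final contradiction.
\end{proof}

\section{Small crowded sets}\label{small}
We combine Theorem~\ref{half} with an exchange argument modelled on~\cite[Sect.~6]{GKP}.

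\begin{proof}[Proof of Theorem~\ref{C}]
Let $k=d+1$, and let $W$ be a largest $k$-code with no crowded subset of size at most $g$. Put $n=|W|\le2^k$.

Fix a word $v$ and $j\ge1$ of its columns. Delete $v$ and all words conflicting with it in these columns. Take a complete binary tree of depth $j-1$ with distinct new columns at its internal nodes. For each leaf add the word consisting of the other $k-j$ literals of $v$, the literals along the path, and a literal in a column of its own. The result is a $k$-code, and no new word lies in a minimal crowded set. By maximality at least $2^{j-1}$ words were deleted. So the $j$-th smallest entry $c_i(v)$ is at least $(2^{j-1}-1)/j$.

Let $t=O(\log g)$ be the largest $j$ for which this quantity is at most $g$. Call a column \emph{light} if it meets at most $g$ words, and \emph{heavy} otherwise. Each word has at most $t$ light columns. Dividing each heavy column equally among its words shows that the number $h$ of heavy columns satisfies
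\[
 h\le n\Bigl(\frac tg+\sum_{j>t}\frac j{2^{j-1}-1}\Bigr)=O\Bigl(\frac{n\log g}g\Bigr).
\]

Let $S_1,\dots,S_q$ be the blocks of $W$; then $q\le n/g$. Considering one word of $S_j$, we see that $N(S_j)$ has at most $t+|N(S_j)|-k=t+|S_j|-1-\delta(S_j)$ light columns. If $q\ge1$, Lemma~\ref{trace}(i) for the union of the blocks gives
\[
 \sum_j|S_j|-1\le h+\sum_j\bigl(t+|S_j|-1-\delta(S_j)\bigr).
\]
Hence $\nu(W)\le h+qt=O(2^dg^{-1}\log g)$, and~\eqref{main} proves the first assertion. For the second, remove a maximal collection of disjoint crowded subfamilies of size at most $g$. At most $(1+\varepsilon/2)2^d$ members remain.
\end{proof}

\section{Open problems}\label{open}
\begin{enumerate}[1.]
\item Decide whether $S_4$ is $18$, $19$ or $20$. Our proof uses geometry only through subfamilies of at most five simplices.
\item Is $S_d=9\cdot2^{d-3}$ for all $d\ge4$? By Theorem~\ref{A}, this is equivalent to the existence, in each such dimension, of a largest neighbourly family with defect at most $2^{d-3}$.
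\item Can the factor $\log g$ in Theorem~\ref{C} be removed?
\end{enumerate}

\end{document}
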